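\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\gP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\oml}{\omega_2^{\varphi^\lambda}}

\title{{\sc Positive linear operators and $q$-monotonicity: estimates of exact order}\thanks{{\it AMS classification:} 41A10, 41A17, 41A25, 41A29, 41A36. {\it Keywords and phrases:} shape preserving approximation, Jackson-type estimates, Gavrea's operator, Markov inequality, Berens--DeVore theorem.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every set $S\subset\N_0$ and every $n$, we construct a positive linear polynomial operator $M_n$ of degree $\le n$ which preserves $k$-monotonicity for all $k\in S$ and satisfies, with absolute constants,
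\[
\norm{f-M_nf}\sim\omega_2^\varphi(f,N^{-1/2}),\qquad
N:=\max_{1\le m\le n}\frac{m^2}{\max\big(\{1\}\cup(S\cap[1,m])\big)} .
\]
No shape preserving polynomial method, linear or not, admits a step of smaller order. We also obtain pointwise estimates in terms of $\oml$, $0\le\lambda<2$, and matching lower estimates. In particular, for $1\le q\le n$, the best constant in the theorem of Kopotun, Leviatan, Prymak and Shevchuk has order $q/(2-\lambda)$, and the best constant in the Jackson inequality $E_n^{(q)}(f)\le C\omega_2^\varphi(f,1/n)$ has order $\min\{q,n^2/q^2\}$.
\end{abstract}

\section{Introduction and main results}

Let $\Delta^k_\delta(f,x)$ be the $k$th symmetric difference of $f$ with step $\delta$, taken to be zero unless $x\pm k\delta/2\in[0,1]$. For $k\in\N_0:=\N\cup\{0\}$, the class $\Delta^{(k)}$ of $k$-monotone functions consists of those $f\in C[0,1]$ whose $k$th differences are all nonnegative. We write $\Pi_n$ for the polynomials of degree $\le n$, $\norm\cdot$ for the norm of $L_\infty[0,1]$, $e_i(x):=x^i$, $\varphi(x):=\sqrt{x(1-x)}$, and
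\[
\omega_2^\psi(f,t):=\sup_{0<h\le t}\norm{\Delta^2_{h\psi(\cdot)}(f,\cdot)}
\]
for the second Ditzian--Totik modulus. Given $S\subset\N_0$, put
\[
\Delta^S:=\bigcap_{k\in S}\Delta^{(k)},\qquad
E_n^S(f):=\inf_{P\in\Pi_n\cap\Delta^S}\norm{f-P},\qquad E_n^{(q)}:=E_n^{\{q\}}.
\]
Let $\LL_n(S)$ be the class of positive linear operators $L:C[0,1]\to\Pi_n$ that reproduce linear functions and map $\Delta^{(k)}$ into itself for each $k\in S$, and let $\LL_{n,q}:=\LL_n(\{0,\dots,q\})$.

Kopotun, Leviatan, Prymak and Shevchuk \cite[Theorem 1.1]{klps} proved that there are $M_n\in\LL_{n,q}$ such that, for $0\le\lambda<2$, $x\in[0,1]$ and $0<h\le c_0$,
\begin{equation}\label{old}
|f(x)-M_n(f,x)|\le C(q,\lambda)\left(1+\frac{\varphi^{2-\lambda}(x)}{h^2n^2(\varphi(x)+1/n)^\lambda}\right)\oml(f,h),
\end{equation}
where $c_0$ is an absolute constant (we may assume $c_0\le1$). This gives
\begin{equation}\label{jackson}
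E_n^{(q)}(f)\le C(q)\,\omega_2^\varphi(f,1/n),\qquad f\in\Delta^{(q)}.
\end{equation}
Their construction rests on the work of Gavrea \cite{g} and of Cottin, Gavrea, Gonska, Kacs\'o and Zhou \cite{cggkz}. For earlier estimates, due to Beatson, Shvedov, and Cao and Gonska, see \cite{cg,survey}. For $q\ge4$ the second modulus in \eqref{jackson} cannot be replaced by the third (see \cite{survey}).

These results concern a fixed $q$. At the other extreme, Berens and DeVore \cite{bd} showed that an operator preserving monotonicity of \emph{all} orders has second moment at least $\varphi^2(x)/n$, which is that of the Bernstein operator $B_n$. We determine the exact order in the whole range between these extremes, and in fact for every set of orders. We also improve the dependence on $x$ in \eqref{old}, which turns out not to be optimal for any $0<\lambda<2$.

From now on, $c$ denotes positive \emph{absolute} constants, and $a\sim b$ means that $a/b$ lies between two such constants. For $S\subset\N_0$ and $n\in\N$, let
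\begin{equation}\label{defN}
q_S(m):=\max\big(\{1\}\cup(S\cap[1,m])\big),\qquad
N(n,S):=\max_{1\le m\le n}\frac{m^2}{q_S(m)} .
\end{equation}
Then $n\le N(n,S)\le n^2$ and, for $1\le q\le n$,
\begin{equation}\label{examples}
N(n,\{0,\dots,q\})=n^2/q,\qquad N(n,\{q\})=\max\{(q-1)^2,\,n^2/q\}.
\end{equation}
For real $N\ge1$, define
\[
\rho_{N,\lambda}(x):=\varphi^2(x)\int_0^{1/N}\frac{dt}{(\varphi^2(x)+t)^\lambda},\quad 0<x<1,
\]
and $\rho_{N,\lambda}(0):=\rho_{N,\lambda}(1):=0$. Since the integrand is nonincreasing,
\begin{equation}\label{scale}
\rho_{N,\lambda}\le\rho_{N',\lambda}\le (N/N')\,\rho_{N,\lambda},\qquad 1\le N'\le N.
\end{equation}
The direct estimate is proved in Section~\ref{sec:direct}.

\begin{theorem}\label{main}
Let $S\subset\N_0$, $n\in\N$ and $N:=N(n,S)$. There is $M_n\in\LL_n(S)$ such that, for all $f\in C[0,1]$, $0\le\lambda<2$, $x\in[0,1]$ and $0<h\le1$,
\begin{equation}\label{point}
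|f(x)-M_n(f,x)|\le c\left(1+\frac{\rho_{N,\lambda}(x)}{(2-\lambda)h^2}\right)\oml(f,h),
\end{equation}
and, moreover,
\begin{equation}\label{equiv}
\norm{f-M_nf}\sim\omega_2^\varphi(f,N^{-1/2}).
\end{equation}
\end{theorem}

The next two theorems show that neither another operator nor a nonlinear method can do better.

\begin{theorem}\label{optimal}
Let $L\in\LL_n(S)$, $N:=N(n,S)$, $0\le\lambda<2$ and $0<x<1$. Suppose that
\[
|f(x)-L(f,x)|\le(A_0+A_1h^{-2})\,\oml(f,h)
\]
for all $f\in C[0,1]$ and all sufficiently small $h>0$. Then, with an absolute constant $0<c_*\le1/2$,
\begin{enumerate}
\item[\rm(i)] $A_1\ge c\rho_{N,\lambda}(x)/(2-\lambda)$ if $\min\{x,1-x\}\le c_*/N$;
\item[\rm(ii)] $A_1\ge c\rho_{N,\lambda}(x)$, with no restriction on $x$, if $3\in S$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{best}
For all $S\subset\N_0$, $n\in\N$ and $0<h\le1$,
\[
\sup_{f\in\Delta^S\setminus\Pi_1}\frac{E_n^S(f)}{\omega_2^\varphi(f,h)}\sim1+\frac1{h^2N(n,S)} .
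\]
\end{theorem}

\begin{corollary}\label{cor}
Let $1\le q\le n$.
\begin{enumerate}
\item[\rm(i)] The best constant with which \eqref{old} can hold for an operator in $\LL_{n,q}$ is $\sim q/(2-\lambda)$.
\item[\rm(ii)] The best constant in \eqref{jackson} is $\sim\min\{q,n^2/q^2\}$.
\item[\rm(iii)] $E_n^{(q)}(f)\le c\,\omega_2^\varphi(f,n^{-2/3})$ for $f\in\Delta^{(q)}$. No estimate with a step $o(n^{-2/3})$ holds uniformly in $q$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{compare}
Estimate \eqref{point} is stronger than \eqref{old} even for a fixed $q$. With $y:=n^2\varphi^2(x)$, the coefficient of $h^{-2}$ inside the parentheses in \eqref{old} equals $n^{2\lambda-4}y^{1-\lambda/2}(1+\sqrt y)^{-\lambda}$, while
\[
n^{4-2\lambda}\rho_{n^2,\lambda}(x)=y\int_0^1\frac{dt}{(y+t)^\lambda}\le\min\{2y^{1-\lambda/2},\,y^{1-\lambda}\},
\]
because $y^{\lambda/2}(y+t)^{-\lambda}\le1+y(y+t)^{-2}$. As $y\to0$, the left-hand side has order $y$, $y\ln(1/y)$ or $y^{2-\lambda}$ according as $\lambda<1$, $\lambda=1$ or $\lambda>1$. For $0<\lambda<2$ this is $o(y^{1-\lambda/2})$.
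\end{remark}

The lower estimates follow from a Markov inequality, proved in Section~\ref{sec:lower}.

\begin{theorem}\label{markov}
If $P\in\Pi_n$ and, for each $k\in S$, $P^{(k)}$ does not change sign on $[0,1]$, then
\[
\norm{P'}\le cN(n,S)\norm P .
\]
The order is exact for all $n$ and $S$, already for $P\in\Delta^S$.
\end{theorem}

For polynomials with $P,P',\dots,P^{(q)}\ge0$ this is known. Kro\'o and Szabados \cite{ks} expressed the exact constant through zeros of Jacobi polynomials, and Erd\'elyi \cite{e} obtained the order $n^2/q$ in all $L_p$ norms. What is new in Theorem~\ref{markov} is that $S$ may have arbitrary gaps and the signs are arbitrary.

Finally, we consider the size of the constants. If $q\ge3$ and $L\in\LL_{n,q}$, then $Le_2\in\Pi_2$ because $\pm e_2\in\Delta^{(3)}$. Also, $L$ interpolates at $0$ and $1$, as does every positive operator reproducing linear functions. Hence $Le_2-e_2=\alpha(L)\varphi^2$. Put $\alpha_{n,q}:=\inf\{\alpha(L):L\in\LL_{n,q}\}$.

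\begin{theorem}\label{moment}
For $3\le q\le n$,
\begin{equation}\label{alpha}
\frac q{n^2}\le\alpha_{n,q}\le\left(2+\frac c{\sqrt q}\right)\frac q{n^2}.
\end{equation}
If $q\to\infty$ and $q=o(n^{2/3})$, then $\liminf n^2\alpha_{n,q}/q\ge8/e^2>1$.
\end{theorem}

For $q=n$ the lower bound in \eqref{alpha} is the Berens--DeVore inequality, and $B_n$ attains it. The last assertion disproves the natural guess that this bound is always asymptotically attained for large $q$. We do not know the exact value of $\alpha_{n,q}$ in general. Theorem~\ref{moment} is proved in the Appendix.

\section{Upper estimates for positive linear operators}\label{sec:direct}

Let $L$ be a positive linear operator on $C[0,1]$ reproducing linear functions, and let
\[
G_L(x,t):=L\big((t-\cdot)_+,x\big)-(t-x)_+
\]
be its Peano kernel. Jensen's inequality and the bound $(t-\cdot)_+\le t$ give $0\le G_L(x,t)\le\min\{x,t\}$. By Taylor's formula,
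\begin{equation}\label{peano}
L(g,x)-g(x)=\int_0^1G_L(x,t)g''(t)\,dt
\end{equation}
whenever $g'$ is Lipschitz on $[0,1]$. The reflected operator $\widetilde L(f,x):=L(f(1-\cdot),1-x)$ has the kernel $G_L(1-x,1-t)$, and it belongs to $\LL_n(S)$ if $L$ does.

We begin with one half of the equivalence between moduli and $K$-functionals \cite[Theorem 2.1.1]{dt}. The argument is standard, and is included because we need a constant independent of $\lambda$.

\begin{lemma}\label{smooth}
For $f\in C[0,1]$, $0\le\lambda<2$ and $0<h\le1$, there is $g$ with a Lipschitz derivative such that
\[
\norm{f-g}+h^2\norm{\varphi^{2\lambda}g''}\le c\,\oml(f,h).
\]
\end{lemma}

\begin{proof}
Put $\omega:=\oml(f,h)$ and $\delta(t):=\frac h8\min\{t,1-t\}^{\lambda/2}$, so that $4\delta\le h\varphi^\lambda\le8\delta$. Starting at $t=1/2$, pass from $t$ to $t-\delta(t)$ if $\delta(t)\le t/2$, and to $0$ otherwise. The first step is of the former kind, and the process ends because $\delta(t)/t\to\infty$ as $t\to0$. Reflecting about $1/2$ gives a partition $0=t_0<t_1<\cdots$ of $[0,1]$. For $0<t_i<1/2$ we have $\delta(t_{i+1})\le t_{i+1}/2\le t_i$, and also $t_1<2\delta(t_1)$. Hence both intervals adjacent to an interior knot $t_i$ have lengths in $[\delta_i,2\delta_i]$, where $\delta_i:=\delta(t_i)$.

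Let $0<t_i\le1/2$, $u>0$ and $y\pm u\in[t_{i-1},t_{i+1}]$. If $y\ge t_1$, then $u\le2\delta_i\le4\delta(y)$. If $y<t_1$, then $u\le y\le2\delta(y)$. So all second differences of $f$ on $[t_{i-1},t_{i+1}]$ are bounded by $\omega$, and by symmetry this holds for every interior knot. By Whitney's inequality, on each subinterval of $[t_{i-1},t_{i+1}]$ the function $f$ differs from its chord by at most $\omega$.

Thus the broken line interpolating $f$ at the knots is within $\omega$ of $f$, and its slope jumps at $t_i$ by at most $2\omega/\delta_i$. On each $[t_i-\delta_i/2,t_i+\delta_i/2]$, replace it by the parabola tangent to it at both ends. This changes it by at most $\omega/4$. On that interval the resulting function $g$ satisfies $h^2\varphi^{2\lambda}|g''|\le(16\delta_i)^2\cdot2\omega/\delta_i^2$, and elsewhere $g''=0$.
\end{proof}

\begin{lemma}\label{general}
Suppose that $Le_2-e_2\le\varphi^2/N$ for some $N\ge1$. Then, for $0\le\lambda<2$,
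\begin{equation}\label{kernelup}
\int_0^1G_L(x,t)\varphi^{-2\lambda}(t)\,dt\le\frac c{2-\lambda}\,\rho_{N,\lambda}(x),
\end{equation}
and \eqref{point} holds with $L$ in place of $M_n$.
\end{lemma}

\begin{proof}
We may assume that $0<x\le1/2$. Put $\alpha:=1/N$ and $R:=x\int_x^{x+\alpha}t^{-\lambda}dt$. Then
\begin{equation}\label{R}
R\sim\rho_{N,\lambda}(x),\qquad 4R\ge x^{1-\lambda}\min\{x,\alpha\},\qquad 4R\ge\alpha x .
\end{equation}
If $t\le x/2$, then $(t-u)_+\le t(1-u/x)^2$ for $u\ge0$, and so $G_L(x,t)\le t\alpha\varphi^2(x)/x^2$. Hence $G_L(x,t)\le t\min\{1,\alpha/x\}$. The same argument for $\widetilde L$ at $1-x$ gives $G_L(x,t)\le2\alpha x(1-t)$ for $t\ge3/4$. By \eqref{R}, these two ranges of $t$ contribute at most $cR/(2-\lambda)$ to the integral in \eqref{kernelup}.

On $[x/2,3/4]$ we have $\varphi^{-2\lambda}(t)\le16t^{-\lambda}$. Moreover, $G_L(x,t)\le x$, and $\int_0^1G_L(x,t)\,dt\le\alpha x/2$ by \eqref{peano}. Since $t^{-\lambda}$ is nonincreasing,
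\[
\int_{x/2}^{3/4}G_L(x,t)t^{-\lambda}dt\le x\int_{x/2}^{(x+\alpha)/2}t^{-\lambda}dt\le2R .
\]
This proves \eqref{kernelup}. Now take $g$ from Lemma~\ref{smooth}, and apply \eqref{peano} and \eqref{kernelup} in the inequality $|f-Lf|\le2\norm{f-g}+|g-Lg|$.
\end{proof}

In particular, \eqref{point} holds for $B_n$ with $N=n$. This sharpens \cite[Corollary 2.7]{klps} near the endpoints.

\subsection{Gavrea's operator with a Jacobi generating polynomial}

We use the following result of \cite{g} and \cite{cggkz}, in the form given in \cite[Lemma 2.12]{klps}.

\begin{lemma}\label{gavrea}
Let $q\ge2$, $m\ge3$, and let $\gP\in\Pi_{m-2}$ satisfy $\int_0^1\gP=1$ and $\gP^{(\nu)}\ge0$ on $[0,1]$ for $0\le\nu\le q-1$. Then there is $H\in\LL_{m,q}$ with
\[
He_2-e_2=\varphi^2\int_0^1(1-t^2)\gP(t)\,dt .
\]
\end{lemma}

Generating polynomials obtained by integrating the square of a Jacobi polynomial with one zero removed also go back to \cite{g,cggkz}. We need an estimate for them that is uniform in $q$.

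\begin{lemma}\label{construct}
For $q\ge2$ and $m\ge1$, there is $H\in\LL_{m,q}$ with $He_2-e_2=\alpha\varphi^2$, where $\alpha\le(2+cq^{-1/2})\,q/m^2$.
\end{lemma}

\begin{proof}
If $m\le q$, take $H:=B_m$. Otherwise put $d:=\lfloor(m-q+1)/2\rfloor$. Let $J$ be the orthogonal polynomial of degree $d$ for the weight $u^{q-1}$ on $[0,1]$, and let $\xi$ be its smallest zero. Set
\[
Q(u):=\left(\frac{J(u)}{u-\xi}\right)^2,\qquad \gP(x):=\theta\int_0^x(x-t)^{q-2}Q(1-t)\,dt,
\]
where $\theta>0$ is chosen so that $\int_0^1\gP=1$. Lemma~\ref{gavrea} applies. Since $\int_0^1(u-\xi)Q(u)u^{q-1}du=0$ by orthogonality,
\[
\alpha\le2\int_0^1(1-x)\gP(x)\,dx=\frac2q\cdot\frac{\int_0^1u^qQ(u)\,du}{\int_0^1u^{q-1}Q(u)\,du}=\frac{2\xi}q .
\]

Let $\eps:=Kq^{-1/2}$, where $K$ is a large absolute constant, and let $u_j:=(1+j\eps)q^2/m^2$. It remains to prove that $\xi\le u_3$, and we may assume that $u_3<1$. In the variable $v:=\ln(u/(1-u))$, the Jacobi equation for $Y:=u^{(q-1)/2}J(u)$ reads $Y_{vv}+WY=0$, where
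\[
4W=(1-u)\left[\big((2d+q)^2-1\big)u-(q-1)^2\right]\ge(1-u)(m^2u-q^2).
\]
On $[u_1,u_2]$ we have $1-u\ge1-u_2/u_3$, and so $4W\ge\eps^2q^2/(1+3\eps)$. The length of this interval in the variable $v$ is at least $\ln(u_2/u_1)\ge\eps/(1+3\eps)$. For large $K$,
\[
\frac{\eps^2q}{2(1+3\eps)^{3/2}}\ge\frac{K^2}{2(1+3K)^{3/2}}>\pi ,
\]
and Sturm's comparison theorem gives a zero of $J$ in $[u_1,u_2]$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

We need two facts about Bernstein polynomials: for all $l\in\N$,
\begin{equation}\label{bern}
\norm{f-B_lf}\sim\omega_2^\varphi(f,l^{-1/2}),\qquad
\norm{\varphi^2(B_lf)''}\le cl\,\omega_2^\varphi(f,l^{-1/2}).
\end{equation}
The first is the theorem of Totik \cite{t} and of Knoop and Zhou \cite{kz}. The second follows from Lemma~\ref{smooth} and the classical inequalities $\norm{\varphi^2(B_lf)''}\le cl\norm f$ and $\norm{\varphi^2(B_lg)''}\le c\norm{\varphi^2g''}$ (see \cite[Chapter 9]{dt}).

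Let $m\le n$ attain the maximum in \eqref{defN}, and take $H$ from Lemma~\ref{construct} with $q:=\max\{q_S(m),2\}$. Every $k\in S$ satisfies $k\le q$ or $k>m$, and in the latter case $\Pi_m\subset\Delta^{(k)}$. Hence $H\in\LL_n(S)$, and $He_2-e_2\le c\varphi^2/N$. Define
\[
M_n:=H\circ B_l,\qquad l:=\lceil\eps N\rceil,
\]
where the absolute constant $0<\eps\le1/2$ is chosen below. Since $B_l$ preserves monotonicity of all orders, $M_n\in\LL_n(S)$. Also, $H(\varphi^2)\le\varphi^2$, so that
\[
M_ne_2-e_2=He_2-e_2+H(\varphi^2)/l\le(c+\eps^{-1})\varphi^2/N .
\]
The bound $Le_2-e_2\le\varphi^2$ holds for every $L\in\LL_n(S)$, since $e_2\le e_1$. Therefore Lemma~\ref{general} and \eqref{scale} give \eqref{point}. As $\rho_{N,1}\le1/N$, the upper estimate in \eqref{equiv} follows.

If $l=1$, then $M_n=B_l$. If $l>1$, then $l\le2\eps N$, and \eqref{peano}, \eqref{kernelup} and \eqref{bern} give
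\[
\norm{M_nf-B_lf}\le\frac cN\norm{\varphi^2(B_lf)''}\le c\eps\norm{f-B_lf},
\]
with $c$ independent of $\eps$. Choose $\eps$ so that $c\eps\le1/2$. In both cases $l\le N$, and
\[
\norm{f-M_nf}\ge\tfrac12\norm{f-B_lf}\ge c\,\omega_2^\varphi(f,N^{-1/2}).
\]
This completes the proof. \qed

\section{A Markov inequality and lower estimates}\label{sec:lower}

\subsection{Taylor's formula with a cut-off}

For integers $1\le p<q$, let
\[
\chi(t)=\chi_{p,q}(t):=\frac{(p+q-1)!}{(p-1)!\,(q-1)!}\int_t^1u^{p-1}(1-u)^{q-1}du,\quad 0\le t\le1,
\]
and $\chi(t):=0$ for $t>1$. This function is nonincreasing, $\chi(0)=1$, and
\begin{equation}\label{chi}
1-\chi(t)\le\binom{p+q-1}pt^p\le(2eqt/p)^p,\qquad t\ge0 .
\end{equation}

\begin{lemma}\label{taylor}
For every polynomial $f$, of any degree,
\[
\left|f^{(p)}(0)-\frac{(-1)^{q-p}}{(q-p-1)!}\int_0^1f^{(q)}(t)\,t^{q-p-1}\chi(t)\,dt\right|\le\frac{c\,q^{2p}}{(p-1)!}\norm f .
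\]
\end{lemma}

\begin{proof}
Let $I:=\{1,\dots,q-1\}\setminus\{p\}$ and
\[
\gamma:=\frac{(q+p-1)!}{(q-p-1)!\,(p-1)!}\le\frac{q^{2p}}{(p-1)!},\qquad
F(z):=\frac1{p+z}\prod_{j\in I}\frac{j-z}{j+z}.
\]
By partial fractions, $F(z)=\int_0^\infty e^{-zv}\kappa(v)\,dv$ for $\operatorname{Re}z\ge0$, where $\kappa$ is a linear combination of $e^{-jv}$, $1\le j<q$. We claim that
\begin{multline}\label{identity}
\frac{(-1)^q}{(q-p-1)!}\int_0^1f^{(q)}(t)\,t^{q-p-1}\chi(t)\,dt\\
=(-1)^pf^{(p)}(0)-\frac\gamma pf(0)+\gamma\int_0^\infty f(e^{-v})\kappa(v)\,dv .
\end{multline}
It suffices to take $f=e_z$, $z\in\N_0$. For $z\ge q$, integration by parts gives
\[
\int_0^1t^{z-p-1}\chi(t)\,dt=\frac{(p+q-1)!}{(p-1)!}\cdot\frac1{(z-p)\,z(z+1)\cdots(z+q-1)},
\]
and both sides of \eqref{identity} equal $\gamma F(z)$. For $z<q$ both sides vanish, because $F(0)=1/p$, $\gamma F(p)=(-1)^{p-1}p!$, and $F=0$ on $I$.

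It remains to show that $\int_0^\infty|\kappa|\le c$, for which we use the Carlson--Beurling argument. Extend $\kappa$ by zero to $v<0$, and put $\eta:=2\sum_{j\in I}1/j$. The Fourier transform of $\kappa(\cdot+\eta)$ is $\Phi(y):=e^{i\eta y}F(iy)$. We have $|\Phi(y)|\le(1+y^2)^{-1/2}$ and
\[
\left|\frac{\Phi'(y)}{\Phi(y)}\right|\le1+2\sum_{j=1}^\infty\left(\frac1j-\frac j{j^2+y^2}\right)\le c\ln(2+|y|).
\]
By Plancherel's theorem, $\int_{\mathbb R}(1+v^2)|\kappa(v+\eta)|^2dv\le c$. The Cauchy--Schwarz inequality now gives $\int|\kappa|\le c$.
\end{proof}

\subsection{Proof of Theorem~\ref{markov}}

We prove the inequality here; its exactness is shown in Section~\ref{sec:proofs}. We apply Lemma~\ref{taylor} along a lacunary sequence of orders. The number of steps is unbounded, so no constant factor may be lost in a step. This is achieved by using weights that change sign.

Every point of $[0,1]$ is an endpoint of a subinterval of length $1/2$. After an affine change of variable, we may therefore assume that the sign conditions hold on $[0,2]$ and that $|P|\le1$ there. We have to prove that $|P'(0)|\le cN$, where $N:=N(n,S)$.

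\medskip\noindent\emph{Step 1: the orders.}
Let $\Gamma:=10^4$ and $A:=\Gamma^3N$. The derivative $P^{(k)}$ keeps its sign for every $k$ in $S':=S\cup\{n+1,n+2,\dots\}$. Put $k_0:=1$ and $k_{i+1}:=\min\{k\in S':k\ge\Gamma k_i\}$, and stop at the first $s$ with $k_s>n$. Then
\begin{equation}\label{gaps}
k_i\ge\Gamma^i\quad\text{and}\quad k_{i+1}^2\le\Gamma^2Nk_i,\qquad0\le i<s .
\end{equation}
If $k_{i+1}=\Gamma k_i$, the second inequality follows from $k_i\le n\le N$. Otherwise $m:=k_{i+1}-1$ satisfies $m\le n$ and $q_S(m)\le\Gamma k_i$, so that $k_{i+1}^2\le4m^2\le4\Gamma Nk_i$.

Let $p=k_i$ and $q=k_{i+1}$. Since $P^{(q)}$ keeps its sign, Lemma~\ref{taylor} applied to $P(x+\cdot)$ gives, for $0\le x\le1$,
\begin{equation}\label{twosided}
\left||P^{(p)}(x)|-\int_x^2|P^{(q)}(t)|\frac{(t-x)^{q-p-1}}{(q-p-1)!}\chi(t-x)\,dt\right|\le\frac{c\,q^{2p}}{(p-1)!}.
\end{equation}

For $1\le i\le s$, put $\eps_i:=2^{1-i}$,
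\[
w_i(y):=\begin{cases}1,&0\le y\le2-\eps_i,\\-1-\eps_i,&2-\eps_i<y\le8+\eps_i,\\0,&y>8+\eps_i,\end{cases}
\]
and
\[
I_i:=\int_0^2w_i\left(\frac{At}{k_i-1}\right)|P^{(k_i)}(t)|\frac{t^{k_i-2}}{(k_i-2)!}\,dt .
\]
Note that $I_s=0$.

\medskip\noindent\emph{Step 2: $I_i\le I_{i+1}+cNk_i2^{-k_i}$ for $1\le i<s$.}
Multiply the difference in \eqref{twosided} by $w_i(Ax/(p-1))\,x^{p-2}/(p-2)!$ and integrate in $x$. This factor vanishes for $x>9(p-1)/A$, and $9(p-1)/A\le1$. By \eqref{gaps} and the inequality $j!\ge(j/e)^j$, the total error is at most
\[
\frac{c\,q^{2p}}{((p-1)!)^2}\left(\frac{9(p-1)}A\right)^{p-1}
\le cq^2\left(\frac{9e^2q^2}{A(p-1)}\right)^{p-1}\le cNp\,2^{-p}.
\]
In the main term, change the order of integration and substitute $x=tX$. It becomes
\[
\int_0^2V(t)\,|P^{(q)}(t)|\frac{t^{q-2}}{(q-2)!}\,dt,\qquad V(t):=\E\big[w_i(yZ)\,\chi(t-tX)\big].
\]
Here $y:=At/(q-1)$, $Z:=(q-1)X/(p-1)$, and the random variable $X$ has the beta density
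\[
\frac{(q-2)!}{(p-2)!\,(q-p-1)!}\,X^{p-2}(1-X)^{q-p-1},\qquad0<X<1 .
\]
We have $\E Z=1$ and $\operatorname{Var}Z=(q-p)/((p-1)q)\le1/(p-1)$. The density of $Z$ increases up to its mode $\frac{(q-1)(p-2)}{(p-1)(q-3)}$, which exceeds $1/2$. It suffices to show that $V(t)\le w_{i+1}(y)$, and there are three cases.

If $y\le2-\eps_{i+1}$, then $V(t)\le1$ trivially.

If $y>8+\eps_{i+1}$, then both the density of $yZ$ and the factor $\chi(t-tX)$ are nonnegative nondecreasing functions of $yZ$ on $[0,4]$. Since $w_i\le\mathbf 1_{[0,2]}-\mathbf 1_{(2,4]}$, we get $V(t)\le0$.

In the remaining case $y\le9$, and $w_i(yZ)=-1-\eps_i$ whenever $|Z-1|<2^{-i}/9$. By Chebyshev's inequality, this condition fails with probability at most $81\cdot4^i/(p-1)$. Also $t\le9q/A$, so \eqref{chi} and \eqref{gaps} give $1-\chi(t-tX)\le(18e/\Gamma)^p\le2^{-p}$. As $-2\le w_i\le1$ and $p\ge10^{4i}$,
\[
V(t)\le-1-\eps_i+\frac{243\cdot4^i}{p-1}+2^{1-p}\le-1-\eps_{i+1}.
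\]
This completes Step 2. Summing over $i$, we obtain $I_1\le cN$.

\medskip\noindent\emph{Step 3: the first derivative.}
Now let $p=1$ and $q=k_1$, so that $\chi(t)=(1-t)_+^q$ and $q^2\le\Gamma^2N$. By the mean value theorem, $|P'(x_0)|\le2A$ for some $x_0\in(0,1/A)$. Using \eqref{twosided} at $0$ and at $x_0$, we get
\[
|P'(0)|-14|P'(x_0)|\le cq^2+\int_0^2U(t)\,|P^{(q)}(t)|\frac{t^{q-2}}{(q-2)!}\,dt,
\]
where $U(t):=\chi(t)$ for $t\le x_0$, and $U(t):=\chi(t)-14(1-x_0/t)^{q-2}\chi(t-x_0)$ for $t>x_0$.

Clearly $U\le1$. If $y:=At/(q-1)>1$, then $(1-x_0/t)^{q-2}\ge(1-\frac1{q-1})^{q-2}\ge1/e$, and so $U(t)\le-4\chi(t)\le0$. If also $y\le9$, then $\chi(t)\ge1-9q^2/A\ge1/2$, and so $U(t)\le-2$. Thus $U(t)\le w_1(y)$ for all $t$, and
\[
|P'(0)|\le28A+cq^2+I_1\le cN .
\]
This is the required estimate. \qed

\subsection{Proofs of Theorems~\ref{optimal} and~\ref{best}}\label{sec:proofs}

Let $N:=N(n,S)$ and $\mu:=c_1N$, where $c_1\ge1$ is the constant in Theorem~\ref{markov}.

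\begin{proof}[Proof of Theorem~\ref{best}]
The upper estimate is \eqref{point} with $\lambda=1$. For the lower one, let $f_s(x):=e^{s(x-1)}$, $s>0$. This function belongs to every $\Delta^{(k)}$, and $\norm{\varphi^2f_s''}\le s$. By the standard estimate $\omega_2^\varphi(f,h)\le ch^2\norm{\varphi^2f''}$,
\begin{equation}\label{fs}
\omega_2^\varphi(f_s,h)\le c\min\{1,sh^2\}.
\end{equation}
If $s\ge2$ and $\norm{f_s-P}\le1/4$, then $\norm P\le5/4$ and $P(1)-P(1-2/s)\ge1/2-e^{-2}>1/3$. Hence
\begin{equation}\label{steep}
\norm{P'}>\frac s8\norm P .
\end{equation}
For $s=8\mu$, Theorem~\ref{markov} therefore gives $E_n^S(f_s)\ge1/4$. Together with \eqref{fs}, this proves the lower estimate.
\end{proof}

The same functions show that Theorem~\ref{markov} is exact. Let $s=\eps N$ with a small absolute constant $\eps$. By \eqref{equiv} and \eqref{fs}, $P:=M_nf_s\in\Pi_n\cap\Delta^S$ satisfies $\norm{f_s-P}\le1/4$. If $s\ge2$, then \eqref{steep} holds. If $s<2$, then $N\le c$ and we take $P=e_1$.

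\begin{proof}[Proof of Theorem~\ref{optimal}]
For $s>0$, the polynomial $P:=L(e^{-s\,\cdot})$ satisfies $P(0)=\norm P=1$ and $(-1)^kP^{(k)}\ge0$ for $k\in S$. By Theorem~\ref{markov},
\begin{equation}\label{exp}
L(e^{-s\,\cdot},y)\ge1-\mu y,\qquad0\le y\le1,\quad s>0.
\end{equation}
Apply $L$ to the inequality $(t-u)_+\ge t(e^{-su}-e^{-st})$, $u\ge0$, and let $s\to\infty$. This gives
\begin{equation}\label{kernellow}
G_L(y,t)\ge\min\{y,t\}-\mu yt .
\end{equation}
Put $c_*:=1/(2c_1)$ and $a:=c_*/N$. Then $G_L(y,t)\ge\frac12\min\{y,t\}$ for $y,t\le a$.

If $f''=(\varphi^2+\eps)^{-\lambda}$ with $\eps>0$, then $\limsup_{h\to0}h^{-2}\oml(f,h)\le1$. Insert this $f$ in the hypothesis, use \eqref{peano}, and let first $h\to0$ and then $\eps\to0$. We obtain
\begin{equation}\label{A1}
A_1\ge\int_0^1G_L(x,t)\varphi^{-2\lambda}(t)\,dt\ge\int_0^1G_L(x,t)t^{-\lambda}dt.
\end{equation}
Passing to $\widetilde L$ if necessary, we assume that $x\le1/2$. By \eqref{scale} and \eqref{R}, $\rho_{N,\lambda}(x)\sim x\int_x^{x+a}t^{-\lambda}dt$.

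(i) For $x\le a$, \eqref{A1} gives
\[
2A_1\ge\frac{x^{2-\lambda}}{2-\lambda}+x\int_x^at^{-\lambda}dt .
\]
For $\lambda\le3/2$ the claim follows from $x\int_a^{x+a}t^{-\lambda}dt\le x^{2-\lambda}$. For $\lambda>3/2$ it follows from $x\int_x^\infty t^{-\lambda}dt\le2x^{2-\lambda}$.

(ii) In view of (i), let $a<x\le1/2$. Put $g(u):=(2x-u)_+^2$ and
\[
D(y):=L(g,y)-g(y)=2\int_0^{2x}G_L(y,t)\,dt\ge0 .
\]
Since $-g\in\Delta^{(3)}$ and $3\in S$, on $[0,2x]$ the function $D$ is a polynomial with $D'''\le0$ and $D(0)=0$. Hence $D(y)/y=\int_0^1D'(uy)\,du$ is concave and nonnegative there, and so $D(x)/x\ge D'(0)/2$. For $y\le a$ we have $D(y)\ge y(a-y)$, whence $D'(0)\ge a$. Now \eqref{A1} yields
\[
A_1\ge\tfrac12(2x)^{-\lambda}D(x)\ge\tfrac1{16}\,ax^{1-\lambda}\ge c\rho_{N,\lambda}(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In (i) we have $N=n^2/q$. The upper estimate follows from \eqref{point}, \eqref{scale} and Remark~\ref{compare}. Conversely, at $x=c_*/N$ we have $\rho_{N,\lambda}(x)\sim\varphi^{2-2\lambda}(x)/N$, while \eqref{old} allows us to take $A_1=C(q,\lambda)\varphi^{2-2\lambda}(x)/n^2$. So Theorem~\ref{optimal}(i) gives $C(q,\lambda)\ge cq/(2-\lambda)$.

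Parts (ii) and (iii) follow from Theorem~\ref{best} and \eqref{examples}, since the minimum of $N(n,\{q\})$ over $1\le q\le n$ is $\sim n^{4/3}$.
\end{proof}

\section{Appendix: second moments and zeros of Jacobi polynomials}

We first bound a zero of a Jacobi polynomial, using the classical method of chain sequences.

\begin{lemma}\label{zero}
Let $3\le q\le n$ and $\sigma:=q-1$, and define $d\in\N$ and $\tau\in\{1,2\}$ by $2d+\sigma+\tau=n+2$. Let $J$ be the orthogonal polynomial of degree $d$ for the weight $u^{\sigma-1}(1-u)^{\tau-1}$ on $[0,1]$. Then its smallest zero satisfies $\xi\ge q(q-1)/n^2$.
\end{lemma}

\begin{proof}
If $d=1$, then $\xi=(q-1)/n$. Let $d\ge2$, and suppose that $\xi<\sigma(\sigma+1)/n^2$. Normalize $J$ by $J(0)=1$, and put $z_k:=(-1)^kJ^{(k)}(\xi)$. Then $z_0=z_{d+1}=0$ and $z_1,\dots,z_d>0$. Differentiating the Jacobi equation $k$ times, we get
\[
\beta_kz_{k+1}=\xi(1-\xi)z_{k+2}+\Lambda_kz_k,\qquad0\le k\le d-1,
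\]
where
\[
\beta_k:=(\sigma+k)(1-\xi)-(\tau+k)\xi,\qquad 4\Lambda_k:=(n+1)^2-(2k+\sigma+\tau-1)^2>0 .
\]
In particular, $\beta_k>0$. The numbers $g_k:=\Lambda_kz_k/(\beta_kz_{k+1})$ satisfy $g_0=0$, $g_{d-1}=1$ and
\[
(1-g_k)g_{k+1}=\frac{\xi(1-\xi)\Lambda_{k+1}}{\beta_k\beta_{k+1}},\qquad0\le k\le d-2 .
\]
With $v_k:=2k+\sigma+\tau+1$, we have $4\Lambda_{k+1}=(n+1)^2-v_k^2$ and
\[
\frac{\beta_k\beta_{k+1}}{\xi(1-\xi)}=\frac{(\sigma+k)(\sigma+k+1)}\xi+\frac{(\tau+k)(\tau+k+1)}{1-\xi}+1-v_k^2 .
\]
For $k=0$ this is at least $n^2+1-v_0^2\ge2\Lambda_1$, because $v_0\le n-1$. For $k\ge1$ it is at least $n^2(1+2/\sigma)+1-v_k^2\ge4\Lambda_{k+1}$. Thus $g_1\le1/2$, and $(1-g_k)g_{k+1}\le1/4$ for $k\ge1$. By induction $g_{d-1}\le1/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{moment}]
The upper bound in \eqref{alpha} is Lemma~\ref{construct}. Let $L\in\LL_{n,q}$, $\alpha:=\alpha(L)$ and $P:=L(e^{-s\,\cdot})$, $s>0$. Since $(-1)^kP^{(k)}\ge0$ for $k\le q$, Taylor's formula at $1$ gives
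\[
P(x)=\sum_{k<q}p_k(1-x)^k+\int_x^1(u-x)^{q-1}Q(u)\,du,
\]
where $p_k\ge0$ and $Q\in\Pi_{n-q}$ is nonnegative on $[0,1]$. In the notation of Lemma~\ref{zero}, consider the quadrature for the weight $u^{q-2}$ which is Gauss' if $\tau=1$, and Radau's with the node $1$ if $\tau=2$. It is exact on $\Pi_{n-q+1}$, has positive weights, and has its nodes in $[\xi,1]$. So $\int_0^1u^{q-1}Q\ge\xi\int_0^1u^{q-2}Q$, and
\[
-P'(0)\le\frac{q-1}\xi P(0)\le\frac{n^2}q .
\]
(The first inequality is that of \cite{ks}.) As $P$ is convex, \eqref{exp} holds with $\mu=n^2/q$, and hence so does \eqref{kernellow}. By \eqref{peano}, $\alpha\varphi^2(x)\ge2x\int_x^{1/\mu}(1-\mu t)\,dt$ for $x<1/\mu$. Dividing by $x$ and letting $x\to0$, we get $\alpha\ge q/n^2$.

For the last assertion, we may assume that $\alpha\le cq/n^2$. For $1\le j<q$, the polynomial $Le_j=\ell_jx^j+a_jx^{j-1}+\cdots$ lies in $\Pi_j$ and has nonnegative coefficients with sum $1$. The same is true of $\widetilde Le_j$, whose two leading coefficients are $\ell_j$ and $j(\ell_{j-1}-\ell_j)-a_j$. Hence $j(\ell_{j-1}-\ell_j)\le2(1-\ell_j)$. Since $1-\ell_2=\alpha$, induction gives
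\[
a_j\le1-\ell_j\le\binom j2\alpha,\qquad2\le j<q .
\]
Let $r:=q-2$. Then $\ell_r\to1$, because $q^3/n^2\to0$. Take $s:=2\ell_r/\alpha$ and $T:=(-1)^rP^{(r)}\ge0$. We have $s^re^{-sx}\ge(s/e)^r(1+r-sx)$, and $L$ preserves $r$-monotonicity. Therefore
\[
T(0)\ge(s/e)^r\left((1+r)\ell_r-\frac{s\,a_{r+1}}{r+1}\right)\ge(s/e)^r\ell_r .
\]
On the other hand, $\int_0^1u^{r-1}T(u)\,du\le(r-1)!$ by Taylor's formula at $1$. Let $m:=\lceil(n-r)/2\rceil$. The Radau quadrature for the weight $u^{r-1}$ which has the node $0$ and is exact on $\Pi_{2m}$ has positive weights. The reciprocal of its weight at $0$ is
\[
\sum_{k=0}^m(2k+r)\binom{k+r-1}k^2=r\binom{m+r}r^2 .
\]
Consequently,
\[
T(0)\le r!\binom{m+r}r^2\le\frac{(n/2+1)^{2r}}{r!}\le\left(\frac{e(n+2)^2}{4r}\right)^r .
\]
Comparing the two bounds for $T(0)$, we obtain $\alpha\ge8e^{-2}\ell_r^{1+1/r}\,r/(n+2)^2$, and the assertion follows.
\end{proof}

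\end{document}
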